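\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\co}{{\mathcal O}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\bz}{{\mathbf Z}}
\newcommand{\bc}{{\mathbf C}}
\newcommand{\zn}{Z_{num}}
\newcommand{\zk}{Z_K}
\newcommand{\ep}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\pa}{\par\medskip\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\large\bf The Geometric Genus of Elliptic Gorenstein Singularities:\\ a Proof by Counting}

\sect{1.\ Introduction.}

Consider a normal complex surface singularity $(X,p)$, its minimal resolution
$\pi:M\to X$, and the exceptional curve $A=\pi^{-1}(p)$. The resolution graph
and the oriented link determine each other \cite{Neumann}, so an invariant which
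can be read from the graph is called topological. The geometric genus
$p_g=h^1(M,\co_M)$ is usually not of this kind.

M. Artin \cite{Artin} showed that the graph decides whether $p_g=0$, and
H. Laufer \cite{La77} that it decides whether $(X,p)$ is Gorenstein with
$p_g=1$. Laufer's germs belong to the class of {\em elliptic} singularities of
P. Wagreich \cite{Wagreich}, defined by $\min_{D>0}\chi(D)=0$. On this class
$p_g$ is unbounded. When the canonical cycle $\zk$ is integral, S. S.-T. Yau
\cite{Yau} decomposed it as
$$\zk=Z_0+Z_1+\cdots+Z_m,$$
where $Z_j$ is the fundamental cycle of the support $B_j$ of
$C'_j=Z_j+\cdots+Z_m$ (cf. 2.3). Here $Z_0=\zn$ is the fundamental cycle of $A$.
Yau proved that $p_g$ is at most the length $m+1$ of this ``elliptic sequence''.
The main theorem of A. N\'emethi's paper \cite{N} states that equality holds for
Gorenstein singularities with $H^1(A,\bz)=0$.

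\smallskip
{\em We show that this theorem follows from counting the sections of two line
bundles on the single curve $C'_1=\zk-\zn$. Serre duality says that the two
counts agree, and all their terms but the first cancel.}
\smallskip

Put $\cl=\co_M(-\zn)$. For $1\leq k\leq m$ and $n\in\bz$, set
$$\ep_k(n)=\begin{cases}1&\text{if $\cl^n|_{C'_k}$ is trivial,}\\
0&\text{otherwise.}\end{cases}$$
The count is the following.

\pa{\bf Theorem A.}\ {\em Let $(X,p)$ be elliptic and numerically Gorenstein.
Then
$$h^0(C'_j,\cl^n)=\sum_{k=j}^m\ep_k(n+k-j)\qquad(1\leq j\leq m,\ n\in\bz),$$
and $p_g=1+\sum_{k=1}^m\ep_k(k)$.}

\pa In the Gorenstein case $\cl^j|_{C'_j}$ is the dualizing sheaf of $C'_j$,
which gives:

\pa{\bf Theorem B.}\ {\em If $(X,p)$ is elliptic and Gorenstein, then}
$$\sum_{k=j}^m\ep_k(k-j)=\sum_{k=j}^m\ep_k(k)\qquad(1\leq j\leq m).$$

Take $j=1$. If $H^1(A,\bz)=0$, then $\Pic(C'_k)$ has no torsion, so the terms
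with $k\geq2$ cancel. What remains is $\ep_1(1)=\ep_1(0)=1$. Thus $\cl$ is
trivial on $C'_1$, every $\ep_k(n)$ equals $1$, and we arrive at the main
result.

\pa{\bf Theorem C.}\ (N\'emethi \cite[Theorem C]{N})\ {\em Every elliptic
Gorenstein singularity with $H^1(A,\bz)=0$ has $p_g=m+1$. In particular, its
geometric genus is topological.}

\pa{\bf Example.}\ For $m=2$, Theorem B says that $\ep_2(2)=1$ and
$\ep_1(1)=\ep_2(1)$, so $p_g=2+\ep_2(1)$. When torsion is allowed, both values
occur. The germs $x^2+y^3+z^{18}=0$ and $z^2=y(x^4+y^6)$ have the same graph,
which contains an elliptic curve, and their genera are $3$ and $2$
\cite[2.23]{N}.

\pa The same identity handles arbitrary $H^1(A,\bz)$. This is done in
section 5, which is not needed for Theorem C.

\pa{\bf Theorem D.}\ {\em Let $(X,p)$ be elliptic and Gorenstein, with
$m\geq1$.

(a)\ Let $1\leq k\leq m$. If $\co_{C'_j}(-Z_{j-1})$ is trivial for $k<j\leq m$,
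then the order of $\co_{C'_k}(-Z_{k-1})$ divides $k$.

(b)\ The order $\gamma$ of $\cl|_{Z_m}$ divides $m$, and $p_g=1+m/\gamma$.}

\pa Part (a) contains the main technical result of \cite{N}, where the order is
bounded by $k!$. Part (b) is a form of T. Okuma's genus formula \cite{Ok05}.

The proof in \cite{N} treats the ``obstruction line bundles''
$\co_{C'_k}(-Z_{k-1})$ as $m$ separate objects. It establishes a list of
criteria for $p_g=m+1$. It then finds relations among these bundles by
estimating the cohomology of auxiliary twists, solves the relations to get
finite order, and concludes by descending induction on $k$. None of these steps
is needed here. We also do not use the singularities obtained by contracting the
$B_j$, functions with prescribed divisors, or the theory of minimally elliptic
singularities. Apart from the construction of the elliptic sequence, the proof
consists of two short lemmas (3.1 and 3.3) and the three general facts listed
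in 2.5.

Several ingredients come from earlier work. Computation sequences are due to
Laufer \cite{La72}. Lemma 2.3 is Yau's, in the form given in
\cite[2.10--2.11]{N}. The exact sequence in 3.3, Serre duality on $C'_j$, and
the absence of torsion are used in \cite[3.3, 3.4, 4.11]{N}. For rational
homology sphere links, J. Nagy and N\'emethi \cite{NN} determine the cohomology
of much more general line bundles, quoting Theorem C as known.

No novelty is claimed for the statement of Lemma 3.1. Its consequence (3.2) is
noted for $\zn^2=-1$ in \cite[proof of Lemma 4.9]{Ok18}, and we recall general
statements of this kind from \cite{Ok05} and from K. Konno's work
\cite{Ko10,Ko12}. What we believe to be new is the deduction of Theorem C by one
cancellation between two exact counts. We did not have the full texts of
\cite{Ko10,Ko12,Ok05} or of the book \cite{Nbook} at hand. The attributions to
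them are partly from memory, and the step by step comparison above is
with \cite{N}.

\pa{\bf Terminology:}\ Our elliptic singularities are the ``weakly elliptic''
ones of Yau. He calls those with $p_g=m+1$ ``maximally elliptic''. The condition
$H^1(A,\bz)=0$ means that the link is a rational homology sphere.

\sect{2.\ Preliminaries.}

We take $X$ small and Stein. The irreducible components of $A$ are denoted by
$A_i$. A cycle is an integral combination $D$ of them, and $|D|$ is its support.
The intersection form is negative definite. The canonical divisor $K$ satisfies
$KA_i\geq0$, because $\pi$ is minimal. The rational cycle $\zk$ is defined by
$(\zk+K)A_i=0$ for all $i$. The germ is numerically Gorenstein if $\zk$ is
integral, and Gorenstein if moreover $\co_M(K)\cong\co_M(-\zk)$.

For $D\geq0$ write $\chi(D)=\chi(\co_D)$. By Riemann--Roch,
\begin{equation}\tag{2.1}
\chi(D)=-D(D+K)/2,\qquad \chi(D+D')=\chi(D)+\chi(D')-DD'.
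\end{equation}
A reduced connected cycle has $\chi\leq1$, and $\chi(A_i)=1$ only if
$A_i\cong{\mathbf P}^1$.

\pa 2.2.\ {\bf Fundamental cycles.}\ Let $B\subset A$ be a connected curve.
The non-zero cycles $D$ supported in $B$ with $DA_i\leq0$ for all $A_i\subset B$
are positive and have support $B$. There is a smallest one, the fundamental
cycle $Z_B$ \cite{Artin}. We need two consequences.

\smallskip
(a)\ {\em If $D\geq0$, $DA_i\leq0$ for all $A_i\subset B$, and $|D|$ meets $B$,
then $D\geq Z_B$.}

Indeed, let $D_1$ be the part of $D$ supported in $B$. For $A_i\subset B$ we
have $D_1A_i\leq DA_i\leq0$. Also $D_1\neq0$, since otherwise $DA_i>0$ for any
$A_i\subset B$ which meets $|D|$. Hence $D\geq D_1\geq Z_B$.

\smallskip
(b)\ {\em Any cycle $0<Y\leq Z_B$ can be joined to $Z_B$ by a ``computation
sequence'', that is, by steps $Y\to Y+A_i$ with $YA_i>0$.}

Indeed, if $Y<Z_B$, then some $A_i\subset B$ has $YA_i>0$. Then
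$(Z_B-Y)A_i<0$, which forces $A_i\leq Z_B-Y$.

\medskip
From now on $(X,p)$ is elliptic and numerically Gorenstein. Put $C'_0=\zk$. As
long as $C'_j\neq0$, put
$$B_j=|C'_j|,\qquad Z_j=Z_{B_j},\qquad C'_{j+1}=C'_j-Z_j.$$

\pa 2.3.\ {\bf Lemma (the elliptic sequence).}\ {\em The process is well defined
and ends with $C'_{m+1}=0$ for some $m\geq0$. The curves
$A=B_0\supset\cdots\supset B_m$ are connected, and $Z_0\geq\cdots\geq Z_m$. For
$0\leq j\leq m$:

(a)\ $(C'_j+K)A_i=0$ for all $A_i\subset B_j$;

(b)\ $\chi(C'_j)=\chi(Z_j)=0$;

(c)\ $Z_jA_i=0$ for all $A_i\subset|C'_{j+1}|$.}

\pa{\em Proof.}\ If $\zk$ were zero, we would have $\chi(D)=-D^2/2>0$ for all
$D>0$. So $\zk\neq0$. Since $\zk A_i\leq0$ for all $i$, the cycle $C'_0=\zk$ is
positive with support $A$. It satisfies (a) by definition.

Suppose that $C'_j>0$ satisfies (a). Then $\chi(C'_j)=0$ by (2.1). If $B_j$ were
disconnected, take a shortest chain $\Gamma$ of curves $A_i\not\subset B_j$
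which joins two of its connected components. Then
$\chi(C'_j+\Gamma)=\chi(\Gamma)-C'_j\Gamma\leq1-2$, contradicting ellipticity.
So $B_j$ is connected. On $B_j$ we have $C'_jA_i=-KA_i\leq0$, hence
$C'_{j+1}\geq0$. In
$$0=\chi(C'_j)=\chi(Z_j)+\chi(C'_{j+1})+(-Z_jC'_{j+1})$$
the three summands are non-negative, so they vanish. This gives (b) and (c), and
(c) gives (a) for $j+1$. The cycles $C'_j$ decrease strictly, so the process
ends. Finally, $Z_j\geq Z_{j+1}$ for $j<m$ by (2.2.a).\ \ $\Box$

\medskip
The construction uses only the graph, so $m$ is topological. We write
$E=Z_m=C'_m$.

A step $Y\to Y+A_i$ of a computation sequence changes $\chi$ by
$\chi(A_i)-YA_i$, where $\chi(A_i)\leq1\leq YA_i$. All the $Z_j$ have $\chi=0$.
Therefore, in a computation sequence from $Z_j$ to $Z_k$ ($k\leq j$), every step
satisfies
\begin{equation}\tag{2.4}
\chi(A_i)=YA_i=1,\qquad\text{hence}\qquad(Y+A_i+K)A_i=-1.
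\end{equation}

\pa 2.5.\ {\bf Three general facts.}\ Let $D>0$ be a cycle.

\smallskip
(a)\ {\em Vanishing} \cite[Chapter 4]{Reid}. If a line bundle $\cn$ on $M$ has
degree at least $KA_i$ on each $A_i$, then $H^1(M,\cn)=0$. Apply this to
$\co_M(-\zk)$. Since $H^2$ of a coherent sheaf on $M$ is zero and $\chi(\zk)=0$,
we get
$$p_g=h^1(\co_{\zk})=h^0(\co_{\zk}).$$
For Gorenstein germs this uses only the Grauert--Riemenschneider theorem
$H^1(M,\co_M(K))=0$ \cite{GR}.

\smallskip
(b)\ {\em Serre duality} \cite[Chapter II]{BPV}:\ \
$h^1(\co_D)=h^0(\co_D(K+D))$.

\smallskip
(c)\ {\em The exponential sequence} \cite[Chapter II]{BPV}. The sequence
$0\to\bz\to\co_D\to\co_D^*\to0$ is exact, and so is
$$H^1(|D|,\bz)\to H^1(\co_D)\to\Pic(D)\to H^2(|D|,\bz).$$
The last group is free and $H^1(\co_D)$ is a complex vector space. So $\Pic(D)$
is torsion free if $H^1(|D|,\bz)=0$.

\sect{3.\ Sections of line bundles on $C'_j$.}

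We first show that the obstruction line bundles are all restrictions of $\cl$.

\pa 3.1.\ {\bf Lemma.}\ {\em For $0\leq j<m$, the support of $Z_0-Z_j$ is
disjoint from $B_{j+1}$. Consequently}
\begin{equation}\tag{3.2}
\co_{C'_k}(-Z_j)\cong\cl|_{C'_k}\qquad(0\leq j<k\leq m).
\end{equation}

\noindent{\em Proof.}\ The cycle $Z_0-Z_j$ is effective. By (2.3.c) it has
intersection number zero with each component of $B_{j+1}$. Suppose that its
support meets $B_{j+1}$. Then (2.2.a) gives $Z_0-Z_j\geq Z_{j+1}\geq E$.

So a computation sequence from $Z_j$ to $Z_0$ has a first step $Y\to Y+A_i$ for
which
$$R:=Y+A_i-Z_j-E\geq0.$$
As this step is the first, $A_i$ has coefficient zero in $R$, so $RA_i\geq0$.
Since $Y\geq Z_j$, it also follows that $A_i\subset|E|=B_m$. Hence $Z_jA_i=0$ by
(2.3.c), and $(E+K)A_i=0$ by (2.3.a). Thus
$$(Y+A_i+K)A_i=RA_i+Z_jA_i+(E+K)A_i\geq0,$$
which contradicts (2.4).\ \ $\Box$

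\pa 3.3.\ {\bf Lemma.}\ {\em Let $0\leq j\leq m$, and let $\cn$ be a line bundle
on $M$ of degree zero on each component of $B_j$. Then $h^0(Z_j,\cn)\leq1$, and}
$$h^0(C'_j,\cn)-h^0(C'_{j+1},\cn(-Z_j))=
\begin{cases}1&\text{if $\cn|_{C'_j}$ is trivial,}\\
0&\text{otherwise.}\end{cases}$$
(For $j=m$ the second term on the left is zero.)

\pa{\em Proof.}\ Fix $A_l\subset B_j$ and a computation sequence from $A_l$ to
$Z_j$. At each step, the kernel of $\cn|_{Y+A_i}\to\cn|_Y$ is $\cn(-Y)|_{A_i}$,
which has negative degree and so has no sections. Hence
$H^0(Z_j,\cn)\to H^0(A_l,\cn)$ is injective. On the integral curve $A_l$, a
non-zero section of a bundle of degree zero has no zeros. Therefore
$h^0(Z_j,\cn)\leq1$. Since $A_l$ was arbitrary, a non-zero section of
$\cn|_{Z_j}$ vanishes at no point of $B_j$.

By the exact sequence
$$0\to\cn(-Z_j)|_{C'_{j+1}}\to\cn|_{C'_j}\to\cn|_{Z_j}\to0,$$
the difference in the statement is the rank of
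$H^0(C'_j,\cn)\to H^0(Z_j,\cn)$. This rank is at most $1$. The cycles $C'_j$ and
$Z_j$ have the same support $B_j$. So the rank is $1$ exactly when
$\cn|_{C'_j}$ has a section without zeros, that is, when it is
trivial.\ \ $\Box$

\pa 3.4.\ {\bf Proof of Theorem A.}\ By (2.3.c), $\cl$ has degree zero on each
component of $B_1$. For $1\leq j\leq m$, Lemma 3.3 and (3.2) therefore give
$$h^0(C'_j,\cl^n)=\ep_j(n)+h^0(C'_{j+1},\cl^{n+1}).$$
Iterating, we get the first formula. By (2.5.a), and Lemma 3.3 with $j=0$ and
$\cn=\co_M$,
$$p_g=h^0(\co_{\zk})=1+h^0(C'_1,\cl)=1+\sum_{k=1}^m\ep_k(k).\qquad\Box$$

\pa 3.5.\ {\bf Remark.}\ Let $m\geq1$. A bundle which is trivial on $C'_1$ is
trivial on every $C'_k$ with $k\geq1$. So Theorem A shows that $p_g=m+1$ if and
only if $\cl|_{C'_1}$ is trivial. By (3.2), this holds if and only if all the
obstruction line bundles are trivial, which is \cite[Theorem A]{N}.

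\sect{4.\ The geometric genus.}

\noindent 4.1.\ {\bf Proof of Theorem B.}\ The Gorenstein condition and (3.2)
give
$$\co_{C'_j}(K+C'_j)\cong\co_{C'_j}(-Z_0-\cdots-Z_{j-1})\cong\cl^j|_{C'_j}.$$
From $\chi(C'_j)=0$ and Serre duality we get
$$h^0(\co_{C'_j})=h^1(\co_{C'_j})=h^0(C'_j,\cl^j).$$
Evaluate the two ends by Theorem A, with $n=0$ and $n=j$.\ \ $\Box$

\pa 4.2.\ {\bf Proof of Theorem C.}\ If $m=0$, then $p_g=1$ by Theorem A. Let
$m\geq1$. The curve $B_k$ meets the union of the remaining components of $A$ in
a finite set. So $H^1(A,\bz)\to H^1(B_k,\bz)$ is onto, by Mayer--Vietoris. Thus
$H^1(B_k,\bz)=0$, and $\Pic(C'_k)$ is torsion free by (2.5.c). In other words,
$$\ep_k(n)=\ep_k(1)\qquad\text{for all }n\geq1.$$
Theorem B for $j=1$ reads
$$\ep_1(0)+\sum_{k=2}^m\ep_k(k-1)=\ep_1(1)+\sum_{k=2}^m\ep_k(k).$$
The two sums agree term by term, so $\ep_1(1)=\ep_1(0)=1$. Hence $\cl$ is
trivial on $C'_1$, and by restriction $\ep_k(k)=1$ for $1\leq k\leq m$.
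Theorem A now gives $p_g=m+1$.\ \ $\Box$

\sect{5.\ The orders of the obstruction line bundles.}

Here $(X,p)$ is elliptic and Gorenstein with $m\geq1$, and $H^1(A,\bz)$ is
arbitrary. The following lemma takes the place of torsion freeness.

\pa 5.1.\ {\bf Lemma.}\ {\em If $\cn\in\Pic(C'_k)$ has finite order and $\cn|_E$
is trivial, then $\cn$ is trivial.}

\pa{\em Proof.}\ Apply (2.4) to a computation sequence from $E$ to $Z_k$. It
shows that $B_k$ is built from $B_m$ by attaching 2-spheres one after another,
each at a single point. So restriction identifies $\Lambda:=H^1(B_k,\bz)$ with
$H^1(B_m,\bz)$. By Lemma 3.3 we have $H^0(\co_E)=\bc$. Hence
$\exp:H^0(\co_E)\to H^0(\co_E^*)$ is onto, and $\Lambda\to H^1(\co_E)$ is
injective.

Let $\cn^n$ be trivial, with $n\geq1$. By (2.5.c), $\cn$ is the image of some
$v\in H^1(\co_{C'_k})$. Since $\cn|_E$ is trivial, we may change $v$ by a class
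coming from $\Lambda$ so that $v|_E=0$. Now $nv$ is the image of some
$\lambda\in\Lambda$, and $\lambda$ maps to zero in $H^1(\co_E)$. So $\lambda=0$
and $v=0$.\ \ $\Box$

\pa 5.2.\ {\bf Proof of Theorem D.}\ (a)\ By (3.2), the hypothesis says that
$\ep_j(n)=1$ for all $j>k$ and all $n$. Theorem B on $C'_k$ becomes
$1+(m-k)=\ep_k(k)+(m-k)$. So the $k$-th power of
$\cl|_{C'_k}\cong\co_{C'_k}(-Z_{k-1})$ is trivial.

(b)\ Part (a) with $k=m$ shows that $\gamma$ divides $m$. Let $n\geq1$. If
$\cl^n|_{C'_k}$ is trivial, then $\gamma$ divides $n$ by restriction to $E$, and
$\cl^\gamma|_{C'_k}$ is trivial by Lemma 5.1. Thus
$$\ep_k(n)=1\iff\gamma\mid n\ \text{ and }\ \ep_k(\gamma)=1\qquad(n\geq1).$$
In particular $\ep_k(k-\gamma)=\ep_k(k)$ for $k>\gamma$. In Theorem B with
$j=\gamma$ these terms cancel, leaving $\ep_\gamma(\gamma)=\ep_\gamma(0)=1$. By
restriction, $\ep_k(\gamma)=1$ for all $k\geq\gamma$. So for $1\leq k\leq m$ we
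have $\ep_k(k)=1$ exactly when $\gamma$ divides $k$. Theorem A gives
$p_g=1+m/\gamma$.\ \ $\Box$

\end{document}
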